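# The asymptotics of the inf spectrum, and the number of inf invariants with given self-intersection number

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed surface of genus $g\ge2$, the number of curve types with infimal length at most $L$ is asymptotic to $c_gL^{3g-4}e^L$, with $c_g$ explicit. Their optimal metrics equidistribute for the Weil–Petersson volume. For every large $k$, the filling curves with exactly $k$ self-intersections have $e^{\Theta(\sqrt k)}$ distinct infimal lengths.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, with Teichmüller space $\mathcal T$, orientation-preserving mapping class group $\mathrm{Mod}$ and moduli space $\mathcal M$. Put $n=3g-3$.

A *curve* is a primitive, unoriented, nontrivial free homotopy class. Its *type* $[\gamma]$ is its $\mathrm{Mod}$-orbit, $\mathrm{si}(\gamma)$ is its self-intersection number, and $m_\gamma=\inf_{\mathcal T}\ell_\gamma$ is its *inf invariant*. If $\gamma$ fills, the infimum is attained at a unique *optimal metric* $X_\gamma$. Set
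$$N(L)=\#\{[\gamma]:m_\gamma\le L\},\qquad D(k)=\#\{m_\gamma:\gamma\text{ filling},\ \mathrm{si}(\gamma)=k\}.$$
Thus $N$ counts types, while $D$ counts distinct real numbers.

### Previous results

Basmajian and Mondal [BM, Theorem A] showed that for $k$ in a quadratic sequence there are filling curves $\alpha_k,\beta_k$ with $k$ self-intersections and $m_{\alpha_k}\lesssim\log k<\sqrt k\lesssim m_{\beta_k}$. The metrics $X_{\alpha_k}$ degenerate, and the $X_{\beta_k}$ stay in a compact part of $\mathcal M$. This gives $D(k)\ge2$ for those $k$. Their Question 3 asks for the growth rate of $D(k)$. Their Theorem C bounds the number of filling types with $m_\gamma\le L$ between $e^{bL}$ and $e^{ce^L}$.

The best bounds on $N(L)$ that I know of are due to Basmajian, Mondal and Parlier [BMP, Theorem 1.1]:
$$A_g\frac{e^L}{2L}\le N(L)\le B_ge^{C_gL}.$$
On one fixed hyperbolic surface, the number of types of length at most $L$ has order $e^L/L$ [AS, BP].

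### New results

Let $V$ be the Weil–Petersson (WP) volume, equal to $\prod d\ell_i\,d\tau_i$ in Fenchel–Nielsen coordinates. Integrals over $\mathcal M$ are orbifold integrals: we integrate over a fundamental domain and divide by $|Z|$, where $Z$ is the kernel of the action of $\mathrm{Mod}$ on $\mathcal T$. Write $V_g=V(\mathcal M)$.

**Theorem 1.** *As $L\to\infty$,*
$$N(L)\sim \frac{V_g}{2\,\big(12\pi^2(g-1)\big)^{3g-3}}\;L^{3g-4}e^L,$$
*and the same formula holds if only filling types are counted. Moreover:*

*(a) For every bounded continuous function $\varphi$ on $\mathcal M$,*
$$\frac1{N(L)}\sum_{[\gamma]\text{ filling},\ m_\gamma\le L}\varphi(X_\gamma)\longrightarrow\frac1{V_g}\int_{\mathcal M}\varphi\,dV .$$

*(b) For every $\varepsilon>0$, all but $o(N(L))$ of these types have trivial stabilizer and satisfy $\big|\mathrm{si}(\gamma)/m_\gamma^2-\tfrac1{4\pi^2(g-1)}\big|<\varepsilon$.*

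For example, $V_2=43\pi^6/2160$, so $N(L)\sim\frac{43}{7464960}L^2e^L$ in genus two. By (b), counting oriented curves as in [BM] doubles the constant.

**Theorem 2.** *There are $c,C>0$ and a compact set $B\subset\mathcal T$ such that, for **every** sufficiently large integer $k$,*
$$e^{c\sqrt k}\le D(k)\le e^{C\sqrt k}.$$
*More precisely, there are at least $e^{c\sqrt k}$ filling curves with exactly $k$ self-intersections, with pairwise distinct inf invariants in $[c\sqrt k,C\sqrt k]$, and with optimal metrics in $B$.*

This replaces the single curve $\beta_k$ of Theorem A by $e^{c\sqrt k}$ curves and removes the restriction on $k$. (The construction of $\alpha_k$ in [BM] does not use that restriction.) It answers Question 3 up to the constant in the exponent. The lower bound is the new part. The upper bound holds because there are at most $e^{C\sqrt k}$ types with at most $k$ self-intersections [AS, Theorem 1.1].

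Several ideas are borrowed. Unfolding integrals over $\mathcal M$ is Mirzakhani's method. Counting types through generic geodesics comes from [AS]. Bounding derivatives by quasifuchsian extension follows [Mc1]. Winding around a separating curve comes from [BM].

## 2. Tools

Facts (F1)–(F3) and Lemma 3 also hold for punctured surfaces and nonperipheral curves, with the pure mapping class group and $n=\dim_{\mathbb C}\mathcal T$.

**(F1)** [Ke, Wo2] Any two points of $\mathcal T$ are joined by a WP geodesic, and each $\ell_\gamma$ has positive definite WP Hessian. If $\gamma$ fills, then $\ell_\gamma$ is proper.

In particular, the stabilizer of a filling curve fixes $X_\gamma$, so it has bounded order. Conversely, suppose $\ell_\gamma$ has a strict local minimum. Then $\gamma$ fills, since otherwise $\ell_\gamma$ would be invariant under a twist flow. By convexity, that minimum is $X_\gamma$.

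**(F2)** (Bers' simultaneous uniformization; see [Mc1].) Quasifuchsian space is $\mathcal T\times\overline{\mathcal T}$, with the Fuchsian groups on the diagonal. Complex length extends $\ell_\gamma$ to a holomorphic function $\lambda_\gamma$ on this space, and $\operatorname{Re}\lambda_\gamma>0$.

**(F3)** [Mc1, Theorem 1.1] The Teichmüller metric $d_T$ is comparable to an invariant Kähler metric with bounded curvature, injectivity radius bounded below on $\mathcal T$, and finite volume on $\mathcal M$.

Let $\nu$ be the volume of this metric. Then $\nu(\mathcal M)<\infty$, and every $d_T$-ball in $\mathcal T$ of radius $r\le1$ has $\nu$-measure at least $cr^{2n}$.

**(F4)** (Huber; Lalley; see [AS, Lemma 2.1].) On each $X\in\mathcal T$, the number of curves of length at most $L$ is asymptotic to $e^L/2L$. Let $\mu_X$ be the Liouville current, scaled to have $X$-length one. For every neighbourhood of $\mu_X$, the proportion of these curves with $\gamma/\ell_\gamma(X)$ in that neighbourhood tends to $1$. Lengths and the intersection form $i$ are continuous on currents, with $i(\gamma,\gamma)=2\,\mathrm{si}(\gamma)$ and $i(\mu_X,\mu_X)=1/(2\pi^2(g-1))$ [Bo].

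**(F5)** (Thurston and Wolpert [Wo1]; see also [Mc2].) Let $J_X(Y)$ be the $Y$-length of $\mu_X$. Then $X$ is a critical point of $J_X$. The Hessian there, on a harmonic Beltrami differential $b$, is $\frac{4}{3\,\mathrm{area}(X)}\int_X|b|^2dA$.

We normalize the WP metric by $\|b\|^2=2\int_X|b|^2dA$. Its Kähler form is then $\sum d\ell_i\wedge d\tau_i$, and its volume is $V$. So (F5) says that the Hessian of $J_X$ at $X$ is $\kappa$ times the metric, where
$$\kappa=\frac1{6\pi(g-1)}.$$
Gradients, Hessians and the distance $d$ refer to this metric.

**Lemma 3.** *(a) If functions $t_j\ell_{\gamma_j}$, with $t_j>0$, converge pointwise on $\mathcal T$, then they converge in $C^2$ on compact sets.*

*(b) If $\gamma$ fills, then $\ell_\gamma(Y)\le m_\gamma\cosh\big(2d_T(X_\gamma,Y)\big)$ for all $Y\in\mathcal T$.*

*Proof.* (a) The functions $t_j\lambda_{\gamma_j}$ have positive real part and are bounded at one point, so they form a normal family. A holomorphic function on $\mathcal T\times\overline{\mathcal T}$ is determined by its values on the diagonal. Hence all subsequential limits agree, and the sequence converges locally uniformly with all derivatives.

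(b) Let $\iota:\mathbb D\to\mathcal T$ be the Teichmüller disc with $\iota(0)=X_\gamma$ and $\iota(t)=Y$, where $t=\tanh d_T(X_\gamma,Y)$. The function $F(z)=\lambda_\gamma(\iota(z),\iota(\bar z))/m_\gamma$ is holomorphic with positive real part. It satisfies $F(0)=1$, and $F'(0)=0$ by minimality. Schwarz's lemma gives $|(F-1)/(F+1)|\le|z|^2$. Therefore $F(t)\le(1+t^2)/(1-t^2)=\cosh(2d_T(X_\gamma,Y))$. ∎

## 3. From geodesics to types

For a $\mathrm{Mod}$-invariant set $\mathcal B$ of filling curves, let $N(\mathcal B,L)$ count its types with $m_\gamma\le L$. Put
$$\pi_X(\mathcal B,L)=\#\{\gamma\in\mathcal B:\ell_\gamma(X)\le L\},\qquad \operatorname{dens}_X(\mathcal B)=\limsup_{L\to\infty}\frac{\pi_X(\mathcal B,L)}{e^L/2L}.$$
Let $\mathcal F$ be the set of all filling curves.

**Lemma 4.** *There is $C=C(g)$ with $\pi_X(\mathcal F,L)\le Ce^L/L$ for all $X\in\mathcal T$ and $L\ge1$.*

*Proof.* For even $\psi\in C_c^\infty(\mathbb R)$, Selberg's trace formula reads
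$$\sum_j\hat\psi(r_j)=(g-1)\int_{\mathbb R}\hat\psi(r)\,r\tanh(\pi r)\,dr+\sum_\gamma\sum_{l\ge1}\frac{\ell_\gamma\,\psi(l\ell_\gamma)}{\sinh(l\ell_\gamma/2)} .$$
Here $\frac14+r_j^2$ are the Laplace eigenvalues of $X$. At most $4g-2$ of the $r_j$ are nonreal, and these satisfy $|r_j|\le\frac12$ [Bu, Chapters 8 and 9].

Fix an even $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$, $\hat\phi\ge0$ on $\mathbb R$, and $\phi\ge1$ on $[-\frac12,\frac12]$. A suitable convolution square will do. For an integer $t\ge1$, take
$$\psi(u)=\phi(u-t)+\phi(u+t)-2\phi(u).$$
Then $\hat\psi(r)=2(\cos rt-1)\hat\phi(r)$ is nonpositive for real $r$, so the left side is at most $Ce^{t/2}$. The integral is $O(1)$.

At most $3g-3$ curves have length at most $1$. Summing a harmonic series for each, the term $-2\phi$ contributes $O(1+\log^+(1/\mathrm{sys}X))$ to the double sum. If some filling curve has length at most $t+1$, the collar lemma shows that this is $O(t)$.

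The remaining terms are nonnegative. Hence at most $Ce^t/t$ filling curves have $|\ell_\gamma(X)-t|\le\frac12$. Sum over $t$, noting that filling curves have length greater than $1$. ∎

For an invariant volume $\sigma$ on $\mathcal T$ and a $\mathrm{Mod}$-invariant function $h(\gamma,X)\ge0$, unfolding gives
$$\int_{\mathcal M}\sum_{\gamma\in\mathcal F}h(\gamma,X)\,d\sigma=\sum_{[\gamma]\subset\mathcal F}\frac1{|\mathrm{Stab}\,\gamma|}\int_{\mathcal T}h(\gamma,X)\,d\sigma.\tag{1}$$

Suppose $m_\gamma\le L$ and $L\ge1$. By Lemma 3(b), $\ell_\gamma\le L+1$ on the $d_T$-ball of radius $1/(2\sqrt L)$ about $X_\gamma$. By (F3), this ball has $\nu$-measure at least $cL^{-n}$. Stabilizers have bounded order, so (1) yields
$$N(\mathcal B,L)\le CL^n\int_{\mathcal M}\pi_X(\mathcal B,L+1)\,d\nu(X).\tag{2}$$
This inequality also holds on punctured surfaces. Combining it with Lemma 4 and the reverse Fatou lemma gives the following.

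**Proposition 5.** *We have $N(\mathcal F,L)\le CL^{n-1}e^L$ for $L\ge1$. For every invariant $\mathcal B\subset\mathcal F$,*
$$\limsup_{L\to\infty}\frac{N(\mathcal B,L)}{L^{n-1}e^L}\le C\int_{\mathcal M}\operatorname{dens}_X(\mathcal B)\,d\nu(X).$$

**Lemma 6.** *There are $o(L^{n-1}e^L)$ nonfilling types with $m_\gamma\le L$.*

*Proof.* There are finitely many simple types. Any other nonfilling curve $\gamma$ fills a connected, $\pi_1$-injective proper subsurface $R$ with $\chi(R)<0$. There are finitely many such $R$ up to $\mathrm{Mod}$, so fix one and regard its interior as a punctured surface. Its pure mapping classes extend to $S$. A pants decomposition of $R$ together with one boundary curve is a multicurve in $S$, so $\dim_{\mathbb C}\mathcal T(R)\le n-1$.

For $X\in\mathcal T$, the cover of $X$ associated with $\pi_1R$ is conformally a closed surface minus disjoint closed discs. It embeds in the same closed surface punctured at the centres of the discs. By Schwarz's lemma, this embedding does not increase hyperbolic lengths. Thus $m_\gamma\ge\min_{\mathcal T(R)}\ell_\gamma$. By (2) on $R$, the number of types in question is at most
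$$CL^{n-1}\int_{\mathcal M(R)}\pi_Y(\mathcal F_R,L+1)\,d\nu(Y),$$
where $\mathcal F_R$ is the set of curves filling $R$. (For a pair of pants, $\mathcal M(R)$ is a point and this bound is immediate.)

A filling geodesic meets the thick part of $Y$, which is covered by boundedly many embedded discs of a fixed radius. So the geodesic is homotopic to a loop of length $L+O(1)$ or less at the centre of one of these discs. Comparing areas in $\mathbb H^2$ shows that the integrand is $O(e^L)$, uniformly in $Y$. For each fixed $Y$ it is $o(e^L)$, by the prime geodesic theorem for finite-area surfaces. Dominated convergence finishes the proof. ∎

## 4. Proof of Theorem 1

Let $0<\varepsilon<\frac12$ and $0<\rho\le1$. Call a filling curve $\gamma$ *$(\varepsilon,\rho)$-round* if:

1. its stabilizer is trivial;
2. whenever $r=d(X_\gamma,Y)\le\rho$,
$$(1-\varepsilon)\tfrac\kappa2r^2\le \ell_\gamma(Y)/m_\gamma-1\le(1+\varepsilon)\tfrac\kappa2r^2;$$
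3. for $r\le\rho$, the WP ball of radius $r$ about $X_\gamma$ has volume between $(1-\varepsilon)\pi^nr^{2n}/n!$ and $(1+\varepsilon)\pi^nr^{2n}/n!$.

Roundness is $\mathrm{Mod}$-invariant, and it persists when $\rho$ decreases. Call a property *$X$-generic* if the proportion of curves with $\ell_\gamma(X)\le L$ that have it tends to $1$.

**Lemma 7.** *Let $X\in\mathcal T$ and $\eta>0$. It is $X$-generic that $\gamma$ fills and that*
$$d(X,X_\gamma)<\eta,\qquad \Big|\frac{\mathrm{si}(\gamma)}{m_\gamma^2}-\frac1{4\pi^2(g-1)}\Big|<\eta .$$
*For almost every $X$ and every $\varepsilon$, being $(\varepsilon,\rho)$-round is $X$-generic for all sufficiently small $\rho$.*

*Proof.* As $\gamma/\ell_\gamma(X)\to\mu_X$, the function $\ell_\gamma/\ell_\gamma(X)$ tends to $J_X$ pointwise. By Lemma 3(a), the convergence is locally $C^2$. By (F5), $J_X$ has a nondegenerate minimum at $X$, with value $1$. So $\ell_\gamma$ eventually has a strict local minimum near $X$. Hence $\gamma$ fills, $X_\gamma\to X$ and $m_\gamma/\ell_\gamma(X)\to1$. The first assertion now follows from (F4).

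Choose $\rho$ so small that the closed $2\rho$-ball about $X$ is compact and the eigenvalues of $\operatorname{Hess}J_X$ on it lie between $(1\pm\varepsilon/2)\kappa$. Also require the volume estimate in condition 3 for all centres within $\rho$ of $X$. Then conditions 2 and 3 are $X$-generic, by $C^2$ convergence and Taylor's formula along geodesics from $X_\gamma$.

The points with stabilizer $Z$ form an open set of full measure. If $X$ is such a point, then generically $\mathrm{Stab}\,\gamma\subset\mathrm{Stab}\,X_\gamma=Z$. For $g\ge3$ the group $Z$ is trivial. For $g=2$ it is generated by the hyperelliptic involution. A geodesic invariant under this involution projects to a closed geodesic, or an arc between cone points, of half the length in the quotient orbifold. So only $O(e^{L/2})$ geodesics of length at most $L$ are invariant (compare [BP, Lemma 2.3]). ∎

Fix a continuous $\varphi:\mathcal M\to[0,1]$, and define
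$$F_j(L)=\sum_{[\gamma]\subset\mathcal F,\ m_\gamma\le L}\varphi(X_\gamma)\frac{(L-m_\gamma)^j}{j!},\qquad c_\varphi=\frac12\Big(\frac\kappa{2\pi}\Big)^n\int_{\mathcal M}\varphi\,dV .$$

**Step 1: $F_n(L)=(c_\varphi+o(1))L^{n-1}e^L$.**

Fix $\varepsilon$. By Lemma 7 we can choose $\rho$ so that $(\varepsilon,\rho)$-roundness is $X$-generic outside a subset of $\mathcal M$ whose $\nu$-measure and $V$-measure are both less than $\varepsilon$. Below, $L$ is large in terms of $\varepsilon,\rho,\varphi$, and implied constants depend only on $g$. Consider
$$I(L)=\int_{\mathcal M}\sum_{\gamma\text{ round}}\varphi(X_\gamma)\,\mathbf 1\big[\ell_\gamma(X)\le L,\ d(X,X_\gamma)<\rho\big]\,dV(X).$$
After division by $e^L/2L$, the integrand is uniformly bounded by Lemma 4. Outside the exceptional set it tends to $\varphi(X)$, by Lemma 7. Thus
$$I(L)=\Big(\int_{\mathcal M}\varphi\,dV+O(\varepsilon)\Big)\frac{e^L}{2L}.\tag{3}$$

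On the other hand, (1) gives
$$I(L)=\sum_{[\gamma]\text{ round}}\varphi(X_\gamma)V(U_\gamma),\qquad U_\gamma=\{X:\ell_\gamma(X)\le L,\ d(X,X_\gamma)<\rho\}.$$
If $L-\sqrt L\le m_\gamma\le L$, then $U_\gamma$ lies between the balls about $X_\gamma$ with squared radii $2(L-m_\gamma)/((1\pm\varepsilon)\kappa m_\gamma)$. Hence
$$V(U_\gamma)=(1+O(\varepsilon))\Big(\frac{2\pi}{\kappa L}\Big)^n\frac{(L-m_\gamma)^n}{n!}.$$

By Proposition 5, only $O(L^{n-1}e^{L-\sqrt L})$ filling types have $m_\gamma<L-\sqrt L$. Each contributes $O(1)$ to $I(L)$ and $O(L^n)$ to $F_n(L)$, so they are negligible in both.

Let $\mathcal B$ be the set of nonround filling curves. By Proposition 5, $N(\mathcal B,t)=O(\varepsilon)t^{n-1}e^t$ for large $t$. So the contribution of $\mathcal B$ to $F_n(L)$ is at most
$$\int_0^L\frac{(L-t)^{n-1}}{(n-1)!}N(\mathcal B,t)\,dt=O(\varepsilon)L^{n-1}e^L.$$
Therefore $F_n(L)=(\kappa L/2\pi)^nI(L)+O(\varepsilon)L^{n-1}e^L$. Insert (3) and let $\varepsilon\to0$.

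**Step 2: removing the smoothing.**

For $j\ge1$, $F_j$ is a primitive of the nondecreasing function $F_{j-1}$. So for $h>0$,
$$\frac{F_j(L)-F_j(L-h)}h\le F_{j-1}(L)\le\frac{F_j(L+h)-F_j(L)}h .$$
Suppose $F_j(L)/(L^{n-1}e^L)\to c_\varphi$. Then every limit point of $F_{j-1}(L)/(L^{n-1}e^L)$ lies between $c_\varphi(1-e^{-h})/h$ and $c_\varphi(e^h-1)/h$. Letting $h\to0$ and descending on $j$ gives
$$F_0(L)=(c_\varphi+o(1))L^{n-1}e^L.$$

Now $\kappa/2\pi=1/(12\pi^2(g-1))$. Taking $\varphi=1$ and using Lemma 6 proves the asymptotic formula. General $\varphi$ gives (a), by linearity. By Lemma 7, the filling curves violating (b) have density zero on almost every $X$, so Proposition 5 proves (b). ∎

## 5. Proof of Theorem 2

To each of exponentially many words $Q$ we attach nine filling curves with exactly $k$ self-intersections. We then show that their nine inf invariants determine $Q$.

### 5.1. The curves

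Let $x,y$ freely generate the fundamental group $G$ of an embedded one-holed torus. Its boundary $a=xyx^{-1}y^{-1}$ is a separating simple curve. For $X\in\mathcal T$, conjugate the holonomy in $\mathrm{PGL}_2(\mathbb R)$ so that
$$a(z)=qz,\qquad q=e^{\ell_a(X)},\qquad x(\infty)=1 .$$
The axis $\tilde a$ of $a$ is then the imaginary axis, and the limit set of $G$ lies in $[0,\infty]$. Represent group elements by matrices in $\mathrm{SL}_2(\mathbb R)$ depending smoothly on $X$. Fix an element $f$ representing a filling curve, conjugated so that both of its fixed points lie in $(0,\infty)$.

We use a small $\delta>0$, a large integer $M$, and $p=\lfloor\delta M\rfloor$. In each estimate, $X$ ranges over a compact set. The constants may depend on that set, but not on $\delta$, $M$ or the word $Q$ below. We take $\delta$ small in terms of those constants, and then $M$ large.

Let $Q$ be one of the $2^p$ positive words of length $p$ in $x,y$. None lies in $\langle a\rangle$. They lie in distinct cosets $Q\langle a\rangle$, because for $j>0$ the word $Qa^j$ is reduced and not positive. Put $P_i=x$ for odd $i\le17$, and
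$$(P_2,P_4,\dots,P_{18})=(x,\ x,\ x^2,\ x^3,\ y,\ y^2,\ y^3,\ Q,\ f^M).$$
Call $s\in\mathbb Z^{18}$ *admissible* if $s_1\ge M/2$ and $s_{i+1}-s_i\ge M/2$ for $i<18$. For admissible $s$, define
$$w=w(Q,s)=a^{s_1}P_1a^{s_2}P_2\cdots a^{s_{18}}P_{18}.$$
Indices are read cyclically.

For $h\notin\langle a\rangle$, the geodesics $\tilde a$ and $h\tilde a$ are disjoint, and the hyperbolic cosine of their distance is $|h_{11}h_{22}+h_{12}h_{21}|$. The collar lemma and $\det h=1$ therefore bound $|h_{11}h_{22}|$ and $|h_{12}h_{21}|$ away from zero. So for $h\in G\setminus\langle a\rangle$ of word length at most $2p$,
$$e^{-Cp}\le|h_{ij}|\le e^{Cp},\qquad\|\nabla h_{ij}\|\le e^{Cp}.\tag{4}$$
The same bounds hold for $e^{-M\ell_f/2}f^M$, which converges in $C^1$, up to sign, to a matrix with no zero entry. By our choices, all the numbers $P_i(\infty)$ and $P_i^{-1}(0)$ are positive.

Put $u_i=q^{-s_i}$. Expanding the trace gives $|\operatorname{tr}w|=\Lambda E$, where
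$$\Lambda=q^{\sum s_i/2}\prod_i|(P_i)_{11}|,\qquad E=1-\sum_i\frac{P_{i-1}^{-1}(0)}{P_i(\infty)}\,u_i+\cdots.\tag{5}$$
The omitted terms are square-free monomials of degree at least two in the $u_i$. By (4), all coefficients of $E$ and their gradients are $O(e^{Cp})$. The coefficients do not depend on $s$. Since $u_i\le q^{-M/2}$, we have $E=1+O(e^{-cM})$, and so
$$\ell_w=2\operatorname{arccosh}(\Lambda E/2)=M\ell_f+\Big(\sum_is_i\Big)\ell_a+O(p).\tag{6}$$

### 5.2. Exact control of self-intersections

Let $e_1,\dots,e_{18}$ be the standard basis of $\mathbb Z^{18}$.

**Lemma 8.** *For admissible $s$, the element $w(Q,s)$ is primitive, and $K=i(w,a)$ is even and at least $M/2$. If $s+e_i$ is also admissible, then it has the same $K$, and*
$$\mathrm{si}\,w(Q,s+e_i)-\mathrm{si}\,w(Q,s)=K+1+2(18-i).\tag{7}$$

*Proof.* Work on one fixed surface $X_0$. Let $A$ be the half-collar of $a$ on the torus side, and call the distance to $a$ the *height*. The geodesic of $w$ meets $A$ in $K$ crossing arcs and in some *returning* arcs, which do not reach $a$. The minimal height of a returning arc is a decreasing function of its length. The number $K$ is even because $a$ separates.

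*Eighteen long returning arcs.* By (4), we have $P_j(z)=(1+o(1))P_j(\infty)$ on $\{|z|\ge q^{M/4}\}$, and $P_j^{-1}(z)=(1+o(1))P_j^{-1}(0)$ on $\{|z|\le q^{-M/4}\}$. So each $a^{s_j}P_j$ maps the first interval of $\mathbb R\cup\{\infty\}$ into its interior. Each $a^{-s_j}P_{j-1}^{-1}$ does the same for the second interval.

It follows that the cyclic conjugate $w_i=a^{s_i}P_i\cdots a^{s_{i-1}}P_{i-1}$ has attracting and repelling fixed points
$$\xi_i^+=(1+o(1))\,q^{s_i}P_i(\infty),\qquad \xi_i^-=(1+o(1))\,P_{i-1}^{-1}(0).$$
Both are positive. Thus the axis of $w_i$ gives a returning arc $\sigma_i$, running in the direction of $a$, of length
$$\log(\xi_i^+/\xi_i^-)+O(1)=s_i\ell_a+O(p).$$
For small $\delta$, admissibility makes these lengths strictly increasing in $i$.

*All other returning arcs are short.* As $M\to\infty$, the endpoints of the axis of $w_1$ tend to $\infty$ and to the repelling fixed point of $f$. The endpoints of its image under $f^M$ tend to the attracting fixed point of $f$ and to $0$. So, for a fixed $o\in\mathbb H^2$, the axis passes within bounded distance of both $o$ and $f^{-M}o$.

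The geodesic therefore has a subarc $\beta$ of length $M\ell_f+O(1)$ whose lift stays within bounded distance of the axis of $f$. Since $f$ crosses $a$, this gives $K\ge M-O(1)$. A lift of $a$ stays near the axis of $f$ only for a bounded time, so each returning arc overlaps $\beta$ in bounded length.

By (6), the part of the geodesic outside $\beta\cup\bigcup\sigma_i$ has length $O(p)$. Hence every other returning arc has length $O(p)$, and is shorter than $\sigma_1$. In particular, the longest returning arc occurs exactly once in a period, so $w$ is primitive. Its geodesic thus realizes $\mathrm{si}(w)$, after a small perturbation to remove triple points.

*Two surgeries.* Let $h_i$ be the minimal height of $\sigma_i$. The arcs going below height $h_i$ are exactly the $K$ crossing arcs and the $18-i$ arcs $\sigma_j$ with $j>i$. Apart from these and $\sigma_i$, no arc reaches that height.

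First, insert into $\sigma_i$, at its lowest point, one turn around the circle of height $h_i$. The result represents $w(Q,s+e_i)$. The turn adds one self-crossing of $\sigma_i$, one crossing with each crossing arc, and two with each $\sigma_j$ for $j>i$. So $\mathrm{si}$ increases by *at most* $K+1+2(18-i)$.

Second, consider the subarc of $\sigma_i$ that is centred at its lowest point and makes exactly one turn around $A$. By symmetry its endpoints coincide. It is thus a simple essential loop in $A$, lying at height at least $h_i$. Each crossing arc meets this loop, and each $\sigma_j$ with $j>i$ meets it at least twice. Deleting the loop gives $w(Q,s-e_i)$, and removes these crossings as well as the crossing at its base. So $\mathrm{si}$ decreases by *at least* $K+1+2(18-i)$.

Neither surgery adds crossings with $a$. Apply the first surgery to $s$ and the second to $s+e_i$. This shows that the two values of $K$ agree, and then gives both inequalities in (7). ∎

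Let $s^0=(M,2M,\dots,18M)$. By (6), $w(Q,s^0)$ has length $O(M)$ on $X_0$. So $K=O(M)$, and the self-intersection number is $O(M^2)$. Fix $C_1$, independent of $\delta$, $M$ and $Q$, such that
$$\mathrm{si}\,w(Q,s^0)+(K+1)(2K+4)\le C_1M^2.$$

Given a large integer $k$, set $M=\lfloor\sqrt{k/C_1}\rfloor$. By (7), adding $e_{18}$ raises $\mathrm{si}$ by $K+1$, and adding $e_{17}+e_{18}$ raises it by $2K+4$. These two numbers are coprime because $K$ is even. Every integer at least as large as their product is a nonnegative integer combination of them. So for each $Q$ there are integers $t,t'\ge0$ such that
$$s=s^0+te_{18}+t'(e_{17}+e_{18})\qquad\text{satisfies}\qquad\mathrm{si}\,w(Q,s)=k.$$
Moreover, $t+2t'\le k/(K+1)\le4C_1M$. Hence $\sum s_i\le\theta_0M$, where $\theta_0=171+4C_1$.

Define
$$\gamma_0(Q)=w(Q,s),\qquad\gamma_j(Q)=w(Q,\ s+e_{2j}-2e_{2j+1}+e_{2j+2})\quad(1\le j\le8).$$
The right side of (7) is affine in $i$, so all nine curves have exactly $k$ self-intersections. They also have the same exponent sum, and therefore the same function $\Lambda$.

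### 5.3. The optimal metrics

The set
$$B=\{X:\ell_f(X)\le\ell_f(X_0)+\theta_0\ell_a(X_0)+3\}$$
is compact, WP convex, and independent of $\delta$. Put $\theta=\sum s_i/M\in[0,\theta_0]$.

For small $\delta$ and large $M$, each $\ell_{\gamma_j}/M$ is as $C^2$-close on $B$ to $\ell_f+\theta\ell_a$ as we wish. Indeed, along any sequence with $\delta\to0$, $M\to\infty$ and $\theta$ convergent, (6) gives pointwise convergence, and Lemma 3(a) applies.

It follows that $\ell_{\gamma_j}$ is larger everywhere on $\partial B$ than at $X_0$. It also follows that $\operatorname{Hess}\ell_{\gamma_j}\ge cM\ge1$ on $B$. By (F1), $\gamma_j$ fills and $X_{\gamma_j}\in B$. By (6), $m_{\gamma_j}\asymp M\asymp\sqrt k$.

### 5.4. Recovering $Q$

Fix $1\le j\le8$, and put $i=2j$ and $\Delta=\ell_{\gamma_j}-\ell_{\gamma_0}$. Let $E$ and $E'$ be the expressions in (5) for $\gamma_0$ and $\gamma_j$. For $\gamma_0$ we have $u_i=q^{-2jM}$, since only $s_{17}$ and $s_{18}$ were adjusted. Because $\Lambda$ is common to both curves,
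$$\Delta=(E'-E)\int_0^1\frac{2\,dv}{\sqrt{(E+v(E'-E))^2-4\Lambda^{-2}}}.$$
The integral is $2+O(e^{-cM})$ in $C^1(B)$.

Only monomials containing $u_i$, $u_{i+1}$ or $u_{i+2}$ contribute to $E'-E$. By admissibility, all of these except the term linear in $u_i$ are $O(e^{Cp}q^{-M/2}u_i)$. By (4), the coefficient of that linear term has absolute value at least $e^{-Cp}$. So on $B$ we have
$$\Delta=(1+O(e^{-cM}))R_j,\qquad R_j:=2(1-q^{-1})\,q^{-2jM}\,\frac{x^{-1}(0)}{P_{2j}(\infty)},$$
and
$$\|\nabla\Delta\|^2\le M^2e^{Cp}u_i^2=O(e^{-cM})R_j .$$

At $X=X_{\gamma_0}$ we have $\nabla\ell_{\gamma_j}=\nabla\Delta$. Since $\operatorname{Hess}\ell_{\gamma_j}\ge1$ on the convex set $B$,
$$0\le\ell_{\gamma_j}(X)-m_{\gamma_j}\le\tfrac12\|\nabla\Delta(X)\|^2 .$$
Consequently,
$$d_j:=m_{\gamma_j}-m_{\gamma_0}=(1+O(e^{-cM}))R_j(X).$$
Since $P_2(\infty)=P_4(\infty)=1$, taking ratios gives, at $X=X_{\gamma_0}$,
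$$P_{2j}(\infty)=(1+O(e^{-cM}))\,\frac{d_1}{d_j}\Big(\frac{d_2}{d_1}\Big)^{j-1}.\tag{8}$$

Now suppose that $m_{\gamma_j(Q)}=m_{\gamma_j(Q')}$ for all $0\le j\le8$. Let $X$ and $X'$ be the optimal metrics of $\gamma_0(Q)$ and $\gamma_0(Q')$. We indicate the holonomy by a subscript.

By (8), the six points $x^l(\infty)$, $y^l(\infty)$, for $l=1,2,3$, agree at $X$ and $X'$ up to $O(e^{-cM})$. The Möbius map $x$ sends the triple $(\infty,x(\infty),x^2(\infty))$ to $(x(\infty),x^2(\infty),x^3(\infty))$. Over $B$, these range in a compact set of triples of distinct points. Hence $x_X=\pm x_{X'}+O(e^{-cM})$, and likewise for $y$.

Multiplying $p$ such matrices and using (4) gives
$$Q'_X(\infty)=Q'_{X'}(\infty)+O(e^{Cp-cM}).$$
By (8) with $j=8$, we also have $Q'_{X'}(\infty)=Q_X(\infty)+O(e^{Cp-cM})$. Therefore
$$|Q_X(\infty)-Q'_X(\infty)|=O(e^{Cp-cM}).$$

If $Q\ne Q'$, then $Q^{-1}Q'\notin\langle a\rangle$. Applying (4) at $X$ gives
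$$|Q_X(\infty)-Q'_X(\infty)|=\frac{|(Q^{-1}Q')_{21}|}{|Q_{21}Q'_{21}|}\ge e^{-3Cp}.$$
Since $p\le\delta M$, these two estimates are incompatible once $\delta$ is fixed small enough and $M$ is large. So $Q=Q'$.

Thus $Q\mapsto(m_{\gamma_0(Q)},\dots,m_{\gamma_8(Q)})$ is injective on a set of $2^p$ words. The curves $\gamma_j(Q)$ therefore have at least $2^{p/9}\ge e^{c'\sqrt k}$ distinct inf invariants, for some $c'=c'(g)>0$. By §5.2 and §5.3, they have all the other properties claimed. ∎
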